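\documentclass[envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\let\oldendproof\endproof
\renewcommand\endproof{\qed\oldendproof}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ER}{\texorpdfstring{\ensuremath{\exists\mathbb{R}}}{ER}\xspace}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\spnewtheorem{openproblem}{Open Problem}{\bfseries}{\itshape}

\begin{document}

\title{A Short Proof that Lombardi Drawability is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
    A \emph{Lombardi drawing} represents the edges of a graph by circular arcs that are evenly spaced around every vertex.
    Jungeblut showed that deciding whether such a drawing exists is \ER-complete if the cyclic order of the edges at each vertex is prescribed.
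    We give a short and elementary proof of this theorem, which also shows that it holds for simple bipartite graphs.
    Our graph is just the incidence graph of a configuration of points and lines, together with two more vertices and some leaves.
    Its analysis rests on one equation, which relates the tangent directions at the two ends of a circular arc.
\end{abstract}

\section{Introduction}

A \emph{Lombardi drawing}~\cite{Duncan2012} of a loopless graph~$G$ places the vertices at distinct points of the plane and draws every edge as a circular arc or line segment that contains no vertex other than its two endpoints.
In addition, it has \emph{perfect angular resolution}: consecutive edges at a vertex~$v$ enclose an angle of~$2\pi/\deg(v)$.
Edges may cross.\footnote{
    The membership proof in~\cite{Jungeblut2023} also lists a test that two edges have at most one common point.
    This is not part of the definition in~\cite{Duncan2012} or~\cite{Jungeblut2023}, nor is it established for the drawings constructed in~\cite{Jungeblut2023}.
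    We read it as excluding overlapping edges, which the definition already does:
    if two arcs overlap and neither has an endpoint of the other in its interior, then they coincide and enclose an angle of zero.
}
A \emph{rotation system}~$\calR$ specifies a cyclic order of the edges at each vertex, and a drawing \emph{respects}~$\calR$ if these are the counterclockwise orders in the drawing.

We give a new proof of the following theorem.
Its first sentence is due to Jungeblut~\cite{Jungeblut2023}; the second is a by-product of our reduction.

\begin{theorem}
    \label{thm:main}
    Deciding whether a graph has a Lombardi drawing that respects a given rotation system is \ER-complete.
    This remains true for simple bipartite graphs.
\end{theorem}

The idea is as follows.
We want to test whether distinct points~$P_i$ and distinct lines~$L_j$ can have prescribed incidences.
Choose an extra point~$P_0$ and represent each line~$L_j$ by the foot~$Q_j$ of the perpendicular from~$P_0$.
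Then $P_i \in L_j$ says that the angle~$P_0Q_jP_i$ is right, or equivalently that the points $P_0, Q_j, P_i, \infty$ have a purely imaginary cross-ratio.
A $4$-cycle of circular arcs with suitable angles imposes exactly this condition on its vertices.
So we take one vertex for each of $P_0$, $\infty$, the~$P_i$ and the~$Q_j$, and one $4$-cycle per incidence.

\subsection{Related Work}

The only earlier proof that we know of is the original one~\cite{Jungeblut2023}.
It starts from the stretchability of simple pseudoline arrangements and transfers this problem to the hyperbolic plane~\cite{Bieker2023}.
The boundary of the Poincar\'e disk, every pseudoline and every crossing are each represented by a cycle.
Gadgets, analyzed by means of a result on arc-triangles~\cite{Eppstein2023}, then force cycles to be drawn as circles.
From that proof we keep the device of padding vertices with leaves to prescribe angles.
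We need no hyperbolic geometry, arc-triangles or gadgets, and we never have to control the shape of an edge or the order of crossings.

Both reductions start from a version of Mn\"ev's universality theorem~\cite{Mnev1988,Shor1991}.
We use the unoriented version, as proved by Kim, de Mesmay and Miltzow~\cite{Kim2024}.
This does not move work into the citation:
as those authors point out, their self-contained proof avoids the main difficulty in the hardness proof for stretchability.

Our geometric tools have the following precursors.
Lemma~\ref{lem:arc}(a) restates the observation of Duncan, Eppstein, Goodrich, Kobourov and N\"ollenburg that an arc meets a circle through its endpoints at equal angles~\cite[Property~1]{Duncan2012}.
In their study of drawings with all vertices on a circle, they also note that the two sides of a bipartite graph can be twisted in opposite directions; we use this freedom to keep edges away from vertices.
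Eppstein~\cite{Eppstein2021} proved that the vertices of a non-self-crossing arc-quadrilateral with equal angles lie on a circle, i.e., have a real cross-ratio.
Lemma~\ref{lem:placement} uses a counterpart with imaginary cross-ratio.

\section{Preliminaries}

\subsection{Complexity Class \ER}

A decision problem belongs to~\ER if it has a polynomial-time many-one reduction to the following one:
given a Boolean combination of polynomial equations and inequalities with integer coefficients, decide whether it has a real solution.
Hardness is defined by the same kind of reduction.
See~\cite{Compendium} for a survey.

\subsection{Realizability of Incidences}

Let $n, m \geq 1$ and let $I \subseteq \{1, \ldots, n\} \times \{1, \ldots, m\}$ be given as a $0/1$-matrix.
We call~$I$ \emph{realizable} if there are pairwise distinct points $P_1, \ldots, P_n$ and pairwise distinct lines $L_1, \ldots, L_m$ in~$\RR^2$ with $P_i \in L_j$ for all $(i,j) \in I$.
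Nothing is required of pairs outside~$I$.

\begin{theorem}[\cite{Kim2024}]
    \label{thm:incidence}
    It is \ER-hard to decide whether~$I$ is realizable.
\end{theorem}

In~\cite{Kim2024} this is phrased in terms of matroids of rank three.
Appendix~\ref{sec:details} gives the exact statement and the routine translation.

\subsection{Circle Geometry}

We identify the plane with~$\CC$.
A \emph{direction} is a complex number of absolute value one.
A \emph{generalized arc} is an arc of a circle, or of a line extended by the point~$\infty$.
The generalized arcs avoiding~$\infty$ are thus exactly the circular arcs and line segments.
Recall that M\"obius transformations map generalized arcs to generalized arcs.
For distinct $u, v \in \CC$ we define the direction
\[
    \sigma(u,v) = \sigma(v,u) = -\frac{(u-v)^2}{\abs{u-v}^2} \text{.}
\]

\begin{lemma}
    \label{lem:arc}
    Let $u, v \in \CC$ be distinct.
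    For every direction~$s$, exactly one generalized arc~$A_s$ from~$u$ to~$v$ leaves~$u$ in direction~$s$.
    Moreover:
    \begin{enumerate}
        \item[(a)] Traversed backwards, $A_s$ leaves~$v$ in the direction~$t$ given by $st = \sigma(u,v)$.
        \item[(b)] Every point of $\CC \cup \{\infty\}$ other than~$u$ and~$v$ lies on~$A_s$ for exactly one~$s$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $d = v-u$.
    The M\"obius transformation $f(z) = d \cdot (z-u)/(v-z)$ satisfies $f(u) = 0$, $f(v) = \infty$ and $f'(u) = 1$.
    So it maps the generalized arcs from~$u$ to~$v$ bijectively to the rays from~$0$ and preserves their initial directions.
    Hence~$A_s$ is the preimage of the ray with direction~$s$, and~(b) follows.
    For~(a), note that $f^{-1}(\lambda s) - v = -d^2/(\lambda s + d)$.
    As $\lambda \to +\infty$, the direction of this vector tends to $\sigma(u,v)/s$.
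\end{proof}

\section{Complexity of Lombardi Drawability}

We first turn~$I$ into a graph~$G_I$ with a rotation system~$\calR_I$ and determine where its vertices can lie in a Lombardi drawing.
Afterwards we read these positions as realizations of~$I$.

\subsection{The Graph and Its Drawings}

The graph~$G_I$ has \emph{core vertices} $p_0, \ldots, p_n$ and $q_0, \ldots, q_m$.
It has a \emph{core edge}~$p_iq_j$ whenever $i = 0$, $j = 0$ or $(i,j) \in I$.
Let $k = n+m+1$ and give every core vertex~$2k$ \emph{ports}, numbered $0, \ldots, 2k-1$.
\begin{quote}
    The edge~$p_iq_j$ uses port~$j$ at~$p_i$ and port~$i$ at~$q_j$.
    There is one exception: at~$p_0$, the edge~$p_0q_0$ uses port~$k$ instead of port~$0$.
\end{quote}
Every unused port receives an edge to a new leaf.
The rotation system~$\calR_I$ orders the edges at each core vertex by their port numbers.
This completes the construction, see Figure~\ref{fig:incidence}.

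\begin{figure}[tb]
    \centering
    \begin{tikzpicture}[
        core/.style={circle,draw,inner sep=1pt,minimum size=16pt},
        port/.style={font=\scriptsize}
    ]
        \node[core] (p0) at (0,0) {$p_0$};
        \node[core] (qj) at (3,0) {$q_j$};
        \node[core] (pp) at (3,2) {$p_i$};
        \node[core] (q0) at (0,2) {$q_0$};
        \draw (p0) -- node[port,pos=0.1,below] {$j$} node[port,pos=0.9,below] {$0$} (qj);
        \draw (qj) -- node[port,pos=0.15,right] {$i$} node[port,pos=0.85,right] {$j$} (pp);
        \draw (pp) -- node[port,pos=0.1,above] {$0$} node[port,pos=0.9,above] {$i$} (q0);
        \draw (q0) -- node[port,pos=0.15,left] {$0$} node[port,pos=0.85,left] {$k$} (p0);
        \begin{scope}[xshift=6cm]
            \draw (2.5,-0.4) -- (2.5,2.4);
            \node[right] at (2.5,1) {$L_j$};
            \draw[dashed] (0,0) -- (2.5,0);
            \draw (2.25,0) -- (2.25,0.25) -- (2.5,0.25);
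            \fill (0,0) circle (1.5pt) node[left] {$P_0$};
            \fill (2.5,0) circle (1.5pt) node[right] {$Q_j$};
            \fill (2.5,2) circle (1.5pt) node[right] {$P_i$};
        \end{scope}
    \end{tikzpicture}
    \caption{Left: the $4$-cycle of an incidence $(i,j) \in I$ with its port numbers.
    Right: the condition it imposes once~$q_0$ is sent to~$\infty$.}
    \label{fig:incidence}
\end{figure}

From now on we use the same symbol for a core vertex and its position.

\begin{lemma}
    \label{lem:placement}
    A placement of the core vertices at distinct points of~$\CC$ extends to a Lombardi drawing of~$G_I$ respecting~$\calR_I$ if and only if the cross-ratio
    \[
        X_{ij} = \frac{(p_i - q_j)(p_0 - q_0)}{(p_i - q_0)(p_0 - q_j)}
    \]
    is purely imaginary for every $(i,j) \in I$.
\end{lemma}

\begin{proof}
    Write $\sigma_{ij} = \sigma(p_i,q_j)$ and let~$\omega$ be the direction with argument~$\pi/k$.
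    A drawing has perfect angular resolution and respects~$\calR_I$ if and only if there are directions $a_0, \ldots, a_n, b_0, \ldots, b_m$ such that, for all $i$, $j$ and~$r$,
    \begin{equation}
        \label{eq:ports}
        \begin{aligned}
            &\text{the edge in port~$r$ of~$p_i$ leaves~$p_i$ in direction $a_i\omega^{r-i}$, and} \\
            &\text{the edge in port~$r$ of~$q_j$ leaves~$q_j$ in direction $b_j\omega^{r-j}$.}
        \end{aligned}
    \end{equation}
    The two directions that~\eqref{eq:ports} prescribes for a core edge $p_iq_j \neq p_0q_0$ have product $a_i\omega^{j-i} \cdot b_j\omega^{i-j} = a_ib_j$.
    For~$p_0q_0$ the product is $a_0\omega^k \cdot b_0 = -a_0b_0$.
    By Lemma~\ref{lem:arc}(a), all core edges can be drawn as generalized arcs with these directions if and only if
    \begin{equation}
        \label{eq:edges}
        a_0b_0 = -\sigma_{00}
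        \qquad\text{and}\qquad
        a_ib_j = \sigma_{ij} \quad \text{for all other core edges~$p_iq_j$.}
    \end{equation}

    Fix any direction~$a_0$.
    The equations with $i = 0$ or $j = 0$ have the unique solution
    \[
        b_0 = -\frac{\sigma_{00}}{a_0} \text{,} \qquad
        b_j = \frac{\sigma_{0j}}{a_0} \text{,} \qquad
        a_i = -a_0 \, \frac{\sigma_{i0}}{\sigma_{00}}
        \qquad (i, j \geq 1) \text{.}
    \]
    With these values, the equation for $(i,j) \in I$ becomes
    \[
        -1 = \frac{\sigma_{ij}\,\sigma_{00}}{\sigma_{i0}\,\sigma_{0j}} = \frac{X_{ij}^2}{\abs{X_{ij}}^2} \text{,}
    \]
    which says precisely that~$X_{ij}$ is purely imaginary.
    In particular, the condition in the lemma is necessary.

    Conversely, assume that the condition holds.
    Then \emph{every} direction~$a_0$ yields a solution of~\eqref{eq:edges}, and hence generalized arcs for the core edges that satisfy~\eqref{eq:ports}.
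    The arc for~$p_iq_j$ leaves~$p_i$ in a direction that is a constant multiple of~$a_0$.
    By Lemma~\ref{lem:arc}(b), it passes through~$\infty$ or a third core vertex for only finitely many~$a_0$.
    Choose~$a_0$ so that this happens for no core edge.

    Finally, draw the edges to the leaves one by one as line segments with the directions given by~\eqref{eq:ports}.
    Different ports of a vertex have different directions, so a sufficiently short segment meets the previous drawing only in its core vertex.
    The result is a Lombardi drawing respecting~$\calR_I$.
\end{proof}

\subsection{From Cross-Ratios to Incidences}

Suppose that the core vertices are at distinct points and that $q_0 = 0$.
Put $P_i = 1/p_i$ for $i \geq 0$ and $Q_j = 1/q_j$ for $j \geq 1$.
For $i, j \geq 1$ we get
\[
    X_{ij} = \frac{1 - q_j/p_i}{1 - q_j/p_0} = \frac{Q_j - P_i}{Q_j - P_0} \text{,}
\]
and therefore
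\begin{equation}
    \label{eq:right}
    X_{ij} \text{ is purely imaginary}
    \quad\Longleftrightarrow\quad
    \text{the angle } P_0Q_jP_i \text{ is right.}
\end{equation}

\begin{lemma}
    \label{lem:forward}
    If~$I$ is realizable, then~$G_I$ has a Lombardi drawing respecting~$\calR_I$.
\end{lemma}

\begin{proof}
    Let $P_1, \ldots, P_n$ and $L_1, \ldots, L_m$ realize~$I$.
    Choose a point~$P_0$ that lies on no~$L_j$ and on no line through some~$P_i$ perpendicular to some~$L_j$.
    Let~$Q_j$ be the foot of the perpendicular from~$P_0$ to~$L_j$.
    By the choice of~$P_0$, the points $P_0, \ldots, P_n$ are distinct and differ from all~$Q_j$.
    The~$Q_j$ are distinct as well, because~$Q_j$ determines~$L_j$ as the line through~$Q_j$ perpendicular to~$P_0Q_j$.

    After a translation, none of these points is~$0$.
    Then $q_0 = 0$, $p_i = 1/P_i$ and $q_j = 1/Q_j$ are distinct points.
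    For $(i,j) \in I$ the angle~$P_0Q_jP_i$ is right, so~\eqref{eq:right} and Lemma~\ref{lem:placement} provide the drawing.
\end{proof}

\begin{lemma}
    \label{lem:backward}
    If~$G_I$ has a Lombardi drawing respecting~$\calR_I$, then~$I$ is realizable.
\end{lemma}

\begin{proof}
    Translate the drawing so that $q_0 = 0$.
    The points $P_i = 1/p_i$ (for $i \geq 0$) and $Q_j = 1/q_j$ (for $j \geq 1$) are all distinct.
    Let~$L_j$ be the line through~$Q_j$ perpendicular to~$P_0Q_j$.
    These lines are distinct, because~$L_j$ determines~$Q_j$ as its point closest to~$P_0$.
    By Lemma~\ref{lem:placement} and~\eqref{eq:right}, we have $P_i \in L_j$ for all $(i,j) \in I$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
    The graph~$G_I$ is simple and bipartite and has $O((n+m)^2)$ vertices and edges.
    Both~$G_I$ and~$\calR_I$ can be computed in polynomial time.
    Hardness thus follows from Theorem~\ref{thm:incidence} and Lemmas~\ref{lem:forward} and~\ref{lem:backward}.
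    For membership one writes the definition of a Lombardi drawing as a formula, which is done in Lemma~\ref{lem:membership} in the appendix.
\end{proof}

\section{Conclusion and Open Problems}

With a fixed rotation system, a single $4$-cycle in a Lombardi drawing can express that a point lies on a line, and this suffices for \ER-hardness.
Our reduction depends on the prescribed ports, allows crossings and uses vertices of large degree.
It therefore does not answer the following questions from the literature.

\begin{openproblem}[\cite{Jungeblut2023}]
    How hard is Lombardi drawability if the rotation system may be chosen freely, or if the drawing has to be planar?
\end{openproblem}

\begin{openproblem}[\cite{Compendium}]
    Is the problem still \ER-hard if the maximum degree is bounded by a constant?
\end{openproblem}

\begin{thebibliography}{9}

\bibitem{Bieker2023}
Bieker, N., Bl\"asius, T., Dohse, E., Jungeblut, P.:
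Recognizing Unit Disk Graphs in Hyperbolic Geometry is $\exists\mathbb{R}$-Complete.
In: European Workshop on Computational Geometry (EuroCG 2023), pp. 35:1--35:8 (2023). arXiv:2301.05550

\bibitem{Duncan2012}
Duncan, C.A., Eppstein, D., Goodrich, M.T., Kobourov, S.G., N\"ollenburg, M.:
Lombardi Drawings of Graphs.
Journal of Graph Algorithms and Applications \textbf{16}(1), 85--108 (2012). arXiv:1009.0579

\bibitem{Eppstein2021}
Eppstein, D.:
Bipartite and Series-Parallel Graphs Without Planar Lombardi Drawings.
Journal of Graph Algorithms and Applications \textbf{25}(1), 549--562 (2021). arXiv:1906.04401

\bibitem{Eppstein2023}
Eppstein, D., Frishberg, D., Osegueda, M.C.:
Angles of Arc-Polygons and Lombardi Drawings of Cacti.
Computational Geometry \textbf{112}, 101982 (2023). arXiv:2107.03615

\bibitem{Jungeblut2023}
Jungeblut, P.:
On the Complexity of Lombardi Graph Drawing.
In: Graph Drawing and Network Visualization (GD 2023). arXiv:2306.02649

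\bibitem{Kim2024}
Kim, E.J., de Mesmay, A., Miltzow, T.:
Representing Matroids over the Reals is $\exists\mathbb{R}$-complete.
Discrete Mathematics and Theoretical Computer Science \textbf{26}(2), \#10 (2024). arXiv:2301.03221

\bibitem{Mnev1988}
Mn\"ev, N.E.:
The Universality Theorems on the Classification Problem of Configuration Varieties and Convex Polytopes Varieties.
In: Topology and Geometry -- Rohlin Seminar. Lecture Notes in Mathematics, vol.~1346, pp. 527--543. Springer (1988)

\bibitem{Compendium}
Schaefer, M., Cardinal, J., Miltzow, T.:
The Existential Theory of the Reals as a Complexity Class: A Compendium (2024). arXiv:2407.18006

\bibitem{Shor1991}
Shor, P.W.:
Stretchability of Pseudolines is NP-Hard.
In: Applied Geometry and Discrete Mathematics. DIMACS Series in Discrete Mathematics and Theoretical Computer Science, vol.~4, pp. 531--554 (1991)

\end{thebibliography}

\appendix

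\section{Omitted Details}
\label{sec:details}

Kim, de Mesmay and Miltzow~\cite[Theorem~1, which is proved for rank three]{Kim2024} show that the following problem is \ER-complete:
given a matroid~$M$ of rank three by the list of its independent sets, decide whether~$M$ is \emph{representable} over~$\RR$.
This means that its elements can be mapped to vectors in~$\RR^3$ so that exactly the independent sets become linearly independent.

\begin{proof}[of Theorem~\ref{thm:incidence}]
    Deleting loops and all but one element of each parallel class does not affect representability, so let~$M$ be a simple matroid on $\{1, \ldots, n\}$.
    Finitely many nonzero vectors can be rescaled to lie in a common affine plane that avoids the origin.
    Hence~$M$ is representable if and only if there are distinct points $P_1, \ldots, P_n \in \RR^2$ whose collinear triples are exactly the dependent triples of~$M$.

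    Let $F_1, \ldots, F_m$ be the maximal sets of rank two in~$M$.
    Each pair of elements lies in exactly one~$F_j$, which consists of the pair and all elements forming a dependent triple with it.
    So $I = \{(i,j) : i \in F_j\}$ can be computed in polynomial time.

    Given points as above, the points of each~$F_j$ span a line~$L_j$.
    These lines are distinct, since the union of two different sets~$F_j$ contains an independent triple.
    Thus~$I$ is realizable.
    Conversely, consider a realization of~$I$.
    Every dependent triple lies in some~$F_j$ and is therefore collinear.
    If $\{x,y,z\}$ is independent, then $\{x,y\}$ and $\{x,z\}$ lie in different sets~$F_j$, so the lines $P_xP_y$ and~$P_xP_z$ differ and the triple is not collinear.
    Thus~$M$ is representable.
\end{proof}

\section{\ER-Membership}

\begin{lemma}
    \label{lem:membership}
    The problem in Theorem~\ref{thm:main} belongs to~\ER.
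\end{lemma}

\begin{proof}
    We use complex variables, each standing for two real ones:
    a position for every vertex~$v$, again denoted by~$v$, and a direction~$s_{v,e}$ with $\abs{s_{v,e}}^2 = 1$ for every edge~$e$ at~$v$.
    We require that the positions are distinct and add the following conditions.
    \begin{itemize}
        \item For every edge $e = uv$, we require $s_{u,e}\,s_{v,e}\,\abs{u-v}^2 = -(u-v)^2$.
        By Lemma~\ref{lem:arc}(a), this says that a generalized arc with these end directions exists.

        \item For every edge $e = uv$, the number $(u-v)\,\overline{s_{u,e}}$ is not a positive real, and neither is $(v-u)(w-u)\,\overline{(v-w)}\,\overline{s_{u,e}}$ for any vertex $w \neq u,v$.
        With~$f$ as in the proof of Lemma~\ref{lem:arc}, these numbers are positive multiples of $f(\infty)/s_{u,e}$ and $f(w)/s_{u,e}$.
        So this says that the arc avoids~$\infty$ and all other vertices.

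        \item For every vertex~$v$ of degree $d \geq 2$, with edges $e_0, \ldots, e_{d-1}$ in the prescribed order, we take a new variable~$\zeta$ and require, for $0 < r < d$,
        \[
            \zeta^d = 1 \text{,} \qquad
            \im \zeta \geq 0 \text{,} \qquad
            \re(\zeta^r) \leq \re \zeta < 1 \text{,} \qquad
            s_{v,e_r} = \zeta^r s_{v,e_0} \text{.}
        \]
        The first three conditions say that~$\zeta$ is a primitive $d$-th root of unity that lies in the closed upper half-plane and has the largest real part among the $d$-th roots of unity other than~$1$.
        That is, $\zeta$ has argument~$2\pi/d$.
        The fourth condition then says that the edges are evenly spaced around~$v$ in the prescribed order.
    \end{itemize}
    With auxiliary variables for the powers of each~$\zeta$, this formula can be written down in polynomial time.
    It is satisfiable if and only if the required Lombardi drawing exists.
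\end{proof}

\end{document}
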